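\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\DBC}{\mathcal{D}_{\mathrm{BC}}}
\newcommand{\DIC}{\mathcal{D}_{\mathrm{IC}}}
\newcommand{\DT}{\mathcal{D}_{\mathrm{TIN}}}
\newcommand{\DS}{\mathcal{D}^{\star}_{\mathrm{TIN}}}

\begin{document}
\title{GDoF of Arbitrary Networks under Finite Precision CSIT:\\ The Extremal Gains over Treating Interference as Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the $K$ user MISO broadcast channel with any number of transmit antennas and arbitrary channel strengths, the sum generalized degrees of freedom (GDoF) under finite precision CSIT are shown to be at most $4\lceil\log_2K\rceil+1$ times what is achieved by assigning antennas to users, controlling powers, and treating interference as noise (TIN). The order $\log K$ is best possible. A logarithmic bound was known for channel strengths that obey a triangle inequality. The problem is also solved for a fixed assignment in the weak interference regime, where the largest gain over TIN is $\Theta(\sqrt K)$ without transmitter cooperation and $\Theta(K)$ with it.
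\end{abstract}

\section{Introduction}
How much a wireless network gains from sophisticated coding depends on what its transmitters know. Consider $K$ transmitters and $K$ receivers joined by equally strong links. With perfect channel state information at the transmitters (CSIT), interference alignment yields $K/2$ degrees of freedom (DoF) \cite{CJ} and transmitter cooperation yields $K$. With finite precision CSIT both numbers fall to one, as conjectured by Lapidoth, Shamai and Wigger \cite{LSW} and proved by Davoodi and Jafar \cite{DJ16}. Now let the links have different strengths, as in the generalized degrees of freedom (GDoF) framework. The simplest robust scheme is to control the powers and treat interference as noise (TIN). It is optimal for the interference channel when the cross links are weak enough \cite{Geng}. In general it is not optimal, even under finite precision CSIT. It can be beaten by layered superposition \cite{DJ19}, and by repetition patterns that confine interference to a few time slots \cite{Jafar14,NA}. This paper determines how much all such improvements together can be worth.

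Exact GDoF results for broadcast channels cover small or symmetric networks. Davoodi, Yuan and Jafar \cite{DYJ} find the sum GDoF of the two user MISO broadcast channel (BC) for arbitrary strengths and CSIT levels, and of a symmetric $K$ user BC. A class of three user networks is solved in \cite{DJ19}. A general network has $K^2$ strength parameters, so Chan, Wang and Jafar \cite{CWJ} proposed to study instead the \emph{extremal gain}: the largest ratio between the sum GDoF of the BC and that of TIN, over a regime of strengths. They found it to be $3/2$ in the TIN regime of \cite{Geng}, $2-1/K$ in the larger regime of \cite{YC}, and $\Theta(\log K)$ in the still larger simple layered superposition (SLS) regime of \cite{DJ19}. Joudeh and Caire \cite{JC} obtained cellular counterparts. All three regimes impose a triangle inequality on the strengths. What happens outside them is left open in \cite{CWJ}, which asks in particular whether the gain can be more than logarithmic in the general weak interference regime, and how far the BC can exceed the interference channel there. For unrestricted strengths we know of no earlier bound of smaller order than the trivial factor $K$.

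The difficulty lies in the outer bound. The aligned image sets (AIS) argument of \cite{DJ16,DYJ} counts the codewords that cast the same image at a receiver, and uses the count to bound a difference of entropies between two receivers. The bounds of \cite{CWJ} add such differences along cycles of users. They can be very loose without the triangle inequality. For example, they do not capture the fact that a receiver hears a heavy mixture in most time slots and can decode only in a few.

Here we apply the AIS count to one receiver at a time, and weigh the aligned codewords by their probabilities. The result is that \emph{every} code gives each receiver a time-varying noise floor with two properties. The receiver can resolve all transmitted digits that arrive above its floor, and its message is determined by those digits. This reduces the outer bound to a question about submodular functions. We answer it by showing that, at a cost of four times the GDoF of TIN, one can halve the unresolved information of all receivers at once.

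Several ingredients have precedents. The entropy formula behind the noise floors is a nonlinear analogue of the matroid union rank formula, which Naderializadeh, El Gamal and Avestimehr \cite{NEA} used for linear schemes. It also resembles the dimension profiles of Falconer and Howroyd \cite{FH}. Other refinements of the AIS argument by signal level appear in \cite{DJsum}. The combinatorial part uses polymatroids \cite{Edmonds}, the sample-and-delete method \cite{AS}, and a variational inequality \cite{HS} whose solution plays the role of a fractional kernel \cite{AH}. The results are stated in Section \ref{sec:main}.

\section{System Model}
\subsection{The Channel}
There are $M$ transmit antennas and $K$ single antenna receivers. Signals take values in $\mathbb{F}=\mathbb{R}$ or $\mathbb{F}=\mathbb{C}$. We identify $\mathbb{F}$ with $\mathbb{R}^\eta$, where $\eta\in\{1,2\}$. In channel use $t\in[n]$, Receiver $k$ observes
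\begin{equation}
Y_k(t)=\sum_{j=1}^{M}\sqrt{P^{\alpha_{kj}}}\,G_{kj}(t)X_j(t)+Z_k(t).
\end{equation}
Each antenna has unit average power, the noise is i.i.d.\ Gaussian with unit variance, and the strengths $\alpha_{kj}\ge0$ are arbitrary. Let $\alpha_{\max}=\max_{k,j}\alpha_{kj}$. Receiver $k$ wants a message $W_k$ of rate $R_k$. The messages $W=(W_1,\dots,W_K)$ are independent and uniform.

\subsection{Finite Precision CSIT}
Let $G$ be the collection of all channel coefficients in the block. The CSIT, together with any randomness used by the encoders, is a random variable $U$. The pair $(G,U)$, the messages and the noise are mutually independent. The receivers know $(G,U)$. We use the bounded density model of \cite{DJ16,DYJ}.

\begin{definition}[Finite Precision CSIT]\label{def:fp}
There are positive constants $g_{\min},g_{\max},f_{\max}$, not depending on $n$ or $P$, such that $g_{\min}\le|G_{kj}(t)|\le g_{\max}$ and the following holds. Given $U$ and all the other coefficients, any $m$ of the coefficients have a joint density bounded by $f_{\max}^m$.
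\end{definition}

\subsection{GDoF}
The sum GDoF value is $\limsup_{P\to\infty}C_\Sigma(P)/(\frac{\eta}{2}\log P)$, where $C_\Sigma(P)$ is the sum capacity. Logarithms are to base $2$. In the BC every input is a function of $(W,U)$, and the sum GDoF value is denoted by $\DBC$. In the interference channel (IC) we have $M=K$, the input of antenna $k$ is a function of $(W_k,U)$, and the sum GDoF value is denoted by $\DIC$.

\subsection{Treating Interference as Noise}
A TIN configuration is a set of links $j_i\to k_i$, with distinct antennas $j_i$ and distinct receivers $k_i$, together with exponents $\gamma_i\ge0$. Antenna $j_i$ sends a Gaussian codeword of power $P^{-\gamma_i}$ to Receiver $k_i$, and unused antennas are silent. Link $i$ achieves the GDoF value
\begin{equation}
d_i=\Big(\alpha_{k_ij_i}-\gamma_i-\max_{i'\ne i}\,(\alpha_{k_ij_{i'}}-\gamma_{i'})^+\Big)^+ ,
\end{equation}
where an empty maximum is zero. Let $\DS$ be the supremum of $\sum_id_i$ over all configurations. For $M=K$, let $\DT$ be the supremum over the configurations that use only direct links, $j_i=k_i$. Clearly $\alpha_{\max}\le\DS\le\DBC$ and $\DT\le\DIC\le\DBC$. In ratios of these quantities we exclude the trivial network $\alpha_{\max}=0$.

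\section{Main Results}\label{sec:main}
\subsection{Arbitrary Channel Strengths}
The first result places no condition on the network.

\begin{theorem}\label{thm1}
Under finite precision CSIT, for all $M$, $K$ and $(\alpha_{kj})$,
\begin{equation}\label{eq:thm1}
\DS\;\le\;\DBC\;\le\;\big(4\lceil\log K\rceil+1\big)\,\DS .
\end{equation}
For every $K\ge2$ there is a network with $M=K$ in which $\DBC\ge\frac14(\log K)\,\DS>0$.
\end{theorem}

We comment on the scope of this result.
\begin{enumerate}
\item {\bf The SLS Regime:} This regime consists of the networks with $M=K$ and
\[
\alpha_{kk}\ge\max(\alpha_{kj},\ \alpha_{jk},\ \alpha_{kj}+\alpha_{ik}-\alpha_{ij})\qquad\text{for all } i,j\ne k .
\]
Take any TIN configuration, and replace each link $j\to k$ of exponent $\gamma$ by the direct link $k\to k$ of exponent $\gamma+\alpha_{kk}-\alpha_{kj}$. Each desired signal keeps its received strength, and no interference grows. Hence $\DS=\DT$ in this regime, and Theorem \ref{thm1} contains the $O(\log K)$ bound of \cite{CWJ}. Once TIN may choose its links, that bound holds for all networks.

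\item {\bf Other Message Sets:} In an $X$ network each antenna has an independent message for each receiver. Its sum GDoF value lies between $\DS$ and $\DBC$, and so does that of any partially cooperative version of it. Theorem \ref{thm1} determines all these values to within a factor $O(\log K)$. In particular, full cooperation improves on the $X$ network by at most this factor.

\item {\bf Better CSIT:} With perfect CSIT, $M=K$ and all $\alpha_{kj}=1$, the ratio $\DBC/\DS$ equals $K$. So the theorem depends on channel uncertainty, but it degrades gradually as CSIT improves. Suppose that the density bound for each coefficient of Receiver $k$ is relaxed to $f_{\max}P^{\eta\beta_k/2}$, as in the partial CSIT model of \cite{DYJ}. Then the upper bound in (\ref{eq:thm1}) holds with the additional term $2\sum_k\beta_k$. See Section \ref{sec:final}.

\item {\bf Sum GDoF versus the GDoF Region:} No such approximation holds for the whole region. Let $M=1$ and $\alpha_{k1}=2^{-k}$. Superposition coding achieves $d_k=\alpha_{k1}/2$ for all $k$ at once, whereas time sharing among TIN configurations gives only $\sum_kd_k/\alpha_{k1}\le1$.
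\end{enumerate}

\subsection{Fixed Assignment and Weak Interference}
The second result concerns TIN on the direct links only. The \emph{weak interference regime} $\mathcal{W}_K$ consists of the networks with $M=K$ and $\alpha_{kk}\ge\max(\alpha_{kj},\alpha_{jk})$ for all $j,k$.

\begin{theorem}\label{thm2}
Under finite precision CSIT, every $K$ user interference channel satisfies
\begin{equation}\label{eq:thm2}
\DIC\le4\sqrt{K\,\alpha_{\max}\,\DT}.
\end{equation}
For $K\ge2$, the extremal gains in the weak interference regime satisfy
\begin{align}
\tfrac12\lfloor\sqrt K\rfloor\;&\le\;\sup_{\mathcal{W}_K}\ \DIC/\DT\;\le\;4\sqrt K,\label{eq:g1}\\
\lfloor K/2\rfloor\;&\le\;\sup_{\mathcal{W}_K}\ \DBC/\DT\;\le\;K,\label{eq:g2}\\
\tfrac12\lfloor K/2\rfloor\;&\le\;\sup_{\mathcal{W}_K}\ \DBC/\DIC\;\le\;K.\label{eq:g3}
\end{align}
\end{theorem}

Bounds (\ref{eq:g2}) and (\ref{eq:g3}) answer the two questions of \cite{CWJ} quoted above: both gains are linear in $K$. They follow from an elementary example. Theorem \ref{thm1} explains why any such example must rely on the choice of links: apart from a logarithmic factor, the entire gain of cooperation is available by serving users from other antennas.

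Bound (\ref{eq:g1}) measures what coding alone can do when the messages cannot be moved. With perfect CSIT this gain can be $K/2$ \cite{CJ}. With finite precision CSIT it neither disappears nor stays linear. Its order is exactly $\sqrt K$.

\section{Proof of Theorem \ref{thm1}}
\subsection{Outer Bound}
Let $L=\frac12\log P>0$, and fix a sequence of codes with rates $R_1,\dots,R_K$ and vanishing error probability. We write $x\lesssim y$ if
\[
x\le y+n\big(c\log(L+2)+\epsilon_n\big),
\]
where $c$ depends only on the strengths, $M$, $K$, $\eta$ and the constants of Definition \ref{def:fp}, and $\epsilon_n\to0$ for fixed $P$. A signal without a time index denotes the whole block. Floors $\lfloor\cdot\rfloor$ are taken in each real coordinate.

\subsubsection{Deterministic Channel Model}
Put $a_{kj}=\lceil\alpha_{kj}L\rceil$, $A=\max_{k,j}a_{kj}$ and $F_{kj}(t)=2^{\alpha_{kj}L-a_{kj}}G_{kj}(t)$. Then $Y_k(t)=\sum_j2^{a_{kj}}F_{kj}(t)X_j(t)+Z_k(t)$. The $F_{kj}(t)$ are bounded by $g_{\max}$, and they obey the density bound with $2^\eta f_{\max}$ in place of $f_{\max}$. Expand the inputs in binary,
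\[
X_j(t)=Q_j(t)+\sum_{s\ge1}2^{-s}\xi_{t,j,s},\qquad Q_j(t)=\lfloor X_j(t)\rfloor,\quad \xi_{t,j,s}\in\{0,1\}^\eta .
\]
We call an index $e=(t,j,s)$ a \emph{digit}, and write $\xi_S=(\xi_e)_{e\in S}$ for a set $S$ of digits. As in \cite{DJ16}, we pass to integer inputs and outputs,
\[
\bar X_{kj}(t)=\sum_{s=1}^{a_{kj}}2^{a_{kj}-s}\xi_{t,j,s},\qquad
\bar Y_k(t)=\Big\lfloor\sum_{j}F_{kj}(t)\bar X_{kj}(t)\Big\rfloor .
\]
The integers $Q_j(t)$ have bounded average second moment, so $H(Q)\lesssim0$. The difference $Y_k(t)-\bar Y_k(t)-\sum_j2^{a_{kj}}F_{kj}(t)Q_j(t)$ is $Z_k(t)$ plus a bounded term. The Gaussian bound on differential entropy therefore gives
\[
I(W_k;Y_k|\bar Y_k,Q,G,U)\le h(Y_k|\bar Y_k,Q,G,U)-h(Z_k)\lesssim0 .
\]
With Fano's inequality we obtain
\begin{equation}\label{eq:fano}
H(W_k|\bar Y_k,G,U)\le H(Q)+I(W_k;Y_k|\bar Y_k,Q,G,U)+H(W_k|Y_k,G,U)\lesssim0 .
\end{equation}

\subsubsection{Noise Floors and Aligned Image Sets}
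A \emph{noise floor} is a vector $b\in\{0,\dots,A\}^n$. Let $|b|=\sum_tb(t)$. Digit $(t,j,s)$ arrives at Receiver $k$ at level $a_{kj}-s+1$, so the digits that arrive above $b$ form the set
\[
V_k(b)=\{(t,j,s):\ 1\le s\le a_{kj}-b(t)\}.
\]
Knowing $\xi_{V_k(b)}$ is the same as knowing $\lfloor2^{-b(t)}\bar X_{kj}(t)\rfloor$ for all $j$ and $t$.

A \emph{random floor} $B$ is a noise floor that is a function of $(W,U)$. Any random floor satisfies
\begin{equation}\label{eq:cheap}
H(B)\le n\log(A+1)\lesssim0 .
\end{equation}
Define $\Lambda_k(B)=(B,\xi_{V_k(B)})$. Given $\Lambda_k(B)$ and $G$, each real coordinate of $\bar Y_k(t)$ takes at most a constant times $2^{B(t)}$ values. Hence every random floor satisfies
\begin{equation}\label{eq:upper}
H(\bar Y_k|G,U)\lesssim H(\Lambda_k(B)|U)+\eta\,\E|B| .
\end{equation}
The AIS argument shows that a bound of this form is tight for a suitable floor. We need this conditionally on the desired message.

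\begin{lemma}\label{lem:ais}
For each $k$ there is a random floor $B_k$ such that
\begin{equation}\label{eq:lower}
H(\Lambda_k(B_k)|W_k,U)+\eta\,\E|B_k|\lesssim H(\bar Y_k|W_k,G,U).
\end{equation}
\end{lemma}

The proof occupies the rest of this subsection and the next two. Condition on a value of $(W_k,U)$. Let $\nu=(\bar X_{kj}(t))_{j,t}$, and let $\pi$ be its conditional distribution. Under this conditioning $\nu$ is independent of $G$, and $G$ obeys the density bound. The aligned image set $S_\nu(G)$ consists of the arrays $\nu'$ that produce the same $\bar Y_k$ as $\nu$. Averaging also over $(W_k,U)$, we have
\begin{equation}\label{eq:mass}
H(\bar Y_k|W_k,G,U)=\E\log\frac1{\pi(S_\nu(G))}.
\end{equation}

For a noise floor $b$, the \emph{cell} $C_b(\nu)$ is the set of arrays with the same values $\lfloor2^{-b(t)}\nu_j(t)\rfloor$ as $\nu$. Let $C_b^+(\nu)$ be the union of the at most $3^{\eta Mn}$ cells whose values differ from these by at most one in every real coordinate. Define
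\[
\phi(\nu)=\max_b\ 2^{-\eta|b|}\,\pi(C_b(\nu)),
\]
and let $B_k$ be the lexicographically first maximizer.

\subsubsection{The Probability of Alignment}
Fix $\nu$ and $\nu'$. Let $b(t)$ be the least nonnegative integer such that every real coordinate of $\nu(t)-\nu'(t)$ is smaller than $2^{b(t)}$ in magnitude. Then $b$ is a noise floor, and $\nu'\in C_b^+(\nu)$.

If $b(t)\ge1$, there is an antenna $j_t$ with $|\nu_{j_t}(t)-\nu'_{j_t}(t)|\ge2^{b(t)-1}$. Alignment requires
\[
\sum_jF_{kj}(t)\big(\nu_j(t)-\nu'_j(t)\big)\in(-1,1)^\eta .
\]
Given the other coefficients at time $t$, this confines $F_{kj_t}(t)$ to a set of measure at most $4^\eta2^{-\eta b(t)}$. Apply the density bound jointly to the coefficients $F_{kj_t}(t)$ with $b(t)\ge1$. With $c_0=\max(1,8^\eta f_{\max})$ we get
\begin{equation}\label{eq:pair}
\mathbb{P}\big(\nu'\in S_\nu(G)\big)\le c_0^n\,2^{-\eta|b|}.
\end{equation}

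\subsubsection{The Expected Mass of an Aligned Image Set}
Multiply (\ref{eq:pair}) by $\pi(\nu')$, sum over $\nu'$, and group the terms according to $b$. For $\pi(\nu)>0$ this gives
\[
\frac{\E_G\,\pi(S_\nu(G))}{\phi(\nu)}\le c_0^n\sum_b\frac{2^{-\eta|b|}\pi(C_b^+(\nu))}{\phi(\nu)}\le c_0^n\sum_b\frac{\pi(C_b^+(\nu))}{\pi(C_b(\nu))}.
\]
For fixed $b$, the average of the last ratio over $\nu\sim\pi$ is the sum of $\pi(C^+)$ over the cells $C$ of positive probability. Each cell is counted at most $3^{\eta Mn}$ times in this sum. Therefore
\[
\E\,\frac{\pi(S_\nu(G))}{\phi(\nu)}\le\big(c_0\,3^{\eta M}(A+1)\big)^n .
\]
By Jensen's inequality and (\ref{eq:mass}),
\[
\eta\,\E|B_k|+\E\log\frac1{\pi(C_{B_k}(\nu))}=\E\log\frac1{\phi(\nu)}\lesssim H(\bar Y_k|W_k,G,U).
\]
Finally, $(A+1)^{-n}\pi(C)$ is a probability distribution on the pairs $(b,C)$ in which $C$ is a cell for $b$. Entropy is at most cross entropy, so
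\[
H(\Lambda_k(B_k)|W_k,U)\le n\log(A+1)+\E\log\frac1{\pi(C_{B_k}(\nu))}.
\]
The last two displays prove Lemma \ref{lem:ais}.

\subsubsection{What Each Receiver Resolves}
\begin{lemma}\label{lem:resolve}
For every random floor $B$ with $B\ge B_k$ in each coordinate,
\begin{equation}\label{eq:resolve}
H\big(W_k,\Lambda_k(B_k)\,\big|\,\Lambda_k(B),U\big)\lesssim\eta\,\E\big(|B|-|B_k|\big).
\end{equation}
\end{lemma}
{\it Proof.} Since $H(W_k|U)=H(W_k|G,U)$, applying (\ref{eq:lower}), (\ref{eq:fano}) and (\ref{eq:upper}) in turn gives
\begin{align*}
H(W_k,\Lambda_k(B_k)|U)+\eta\,\E|B_k|&\lesssim H(W_k,\bar Y_k|G,U)\\
&\lesssim H(\bar Y_k|G,U)\\
&\lesssim H(\Lambda_k(B)|U)+\eta\,\E|B| .
\end{align*}
Because $B\ge B_k$, the variable $\Lambda_k(B)$ is a function of $B$ and $\Lambda_k(B_k)$. So the left side of (\ref{eq:resolve}) is at most $H(B)+H(W_k,\Lambda_k(B_k)|U)-H(\Lambda_k(B)|U)$. Now use (\ref{eq:cheap}). \hfill$\Box$

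\medskip
Let $\Theta=(B_1,\dots,B_K)$, $V_k=V_k(B_k)$ and $\mathcal{E}=\bigcup_kV_k$. Taking $B=B_k$ in Lemma \ref{lem:resolve} shows that
\begin{equation}\label{eq:decode}
H(W_k|\xi_{V_k},\Theta,U)\lesssim0 .
\end{equation}

For each value $(\theta,u)$ of $(\Theta,U)$ the sets $V_k$ are fixed. Define
\[
\rho(S)=\tfrac1\eta\,H(\xi_S|\Theta=\theta,U=u),\qquad S\subseteq\mathcal{E}.
\]
This function is nondecreasing and submodular, with $\rho(\emptyset)=0$ and $\rho(\{e\})\le1$. Below, \emph{polymatroid} means a function on the subsets of $\mathcal{E}$ with these four properties. Let $\delta_k$ be the least number such that
\begin{equation}\label{eq:star}
\rho(V_k)-\rho(V_k(b))\le|b|-|B_k|+\delta_k\qquad\text{for all noise floors } b\ge B_k .
\end{equation}
Taking $b=B_k$ shows that $\delta_k\ge0$. Taking $b\equiv A$, for which $V_k(b)$ is empty, shows that
\begin{equation}\label{eq:budget}
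\rho(V_k)\le nA+\delta_k .
\end{equation}

For each $(\theta,u)$, let $B$ be the first floor that attains equality in (\ref{eq:star}). It is a function of $(\Theta,U)$, hence a random floor. Conditioning on $\Theta$ can only reduce the left side of (\ref{eq:resolve}), so Lemma \ref{lem:resolve} gives
\begin{equation}\label{eq:defect}
\eta\,\E\,\delta_k=H(\xi_{V_k}|\xi_{V_k(B)},\Theta,U)-\eta\,\E\big(|B|-|B_k|\big)\lesssim0 .
\end{equation}
Also, by (\ref{eq:cheap}) and (\ref{eq:decode}),
\begin{equation}\label{eq:sumrate}
n\sum_kR_k\lesssim H(\Theta)+H(\xi_{\mathcal{E}}|\Theta,U)+\sum_kH(W_k|\xi_{V_k},\Theta,U)\lesssim\eta\,\E\,\rho(\mathcal{E}).
\end{equation}
It remains to bound $\rho(\mathcal{E})$ for a fixed value of $(\Theta,U)$.

\subsubsection{From Weighted Digits to TIN}
The \emph{height} of a digit $e=(t,j,s)\in V_k$ at Receiver $k$ is the positive integer
\[
z_k(e)=a_{kj}-s+1-B_k(t).
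\]
For a weight vector $x\in[0,1]^{\mathcal{E}}$, write $x(S)=\sum_{e\in S}x_e$. The \emph{load} $\ell_k(t)$ is the total weight of the digits in $V_k$ with time index $t$. Thus $\sum_t\ell_k(t)=x(V_k)$.

\begin{lemma}\label{lem:round}
Let each digit $e$ with $x_e>0$ be assigned to a receiver $k(e)$ such that $e\in V_{k(e)}$, and put $z_e=z_{k(e)}(e)$. Then for every $t$ and every $p\in[0,1]$,
\begin{equation}\label{eq:round}
p\sum_ex_e-p^2\sum_e\frac{x_e}{z_e}\,\ell_{k(e)}(t)\le L\,\DS+K,
\end{equation}
where the sums run over the digits with time index $t$ and positive weight. If $M=K$ and each such digit $(t,j,s)$ is assigned to Receiver $j$, then $\DS$ may be replaced by $\DT$.
\end{lemma}
{\it Proof.} Sample these digits independently, taking $e$ with probability $q_e=px_e/z_e\le1$. Call an ordered pair $(e,e')$ of distinct digits a \emph{conflict} if $e'\in V_{k(e)}$. For each conflict with both members sampled, mark a member with the smaller value of $z$. Then delete all marked digits. The expected sum of $z_e$ over the survivors is at least
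\[
\sum_eq_ez_e-\sum_e\ \sum_{e'\in V_{k(e)}}q_eq_{e'}z_{e'},
\]
which is the left side of (\ref{eq:round}). So it suffices to show that any conflict-free set has $\sum_ez_e\le L\,\DS+K$.

The digits of a conflict-free set have distinct receivers, because $k(e)=k(e')$ implies $e'\in V_{k(e)}$. They also have distinct antennas, because $(t,j,s)\in V_k$ implies $(t,j,s')\in V_k$ for all $s'<s$. For each of its digits $e=(t,j,s)$, activate the link $j\to k=k(e)$ with exponent $\gamma=(s-1)/L$. The desired signal has strength
\[
L(\alpha_{kj}-\gamma)\ge a_{kj}-s=B_k(t)+z_e-1 .
\]
Any other digit $(t,j',s')$ of the set lies outside $V_k$, so its link interferes with strength
\[
L(\alpha_{kj'}-\gamma')\le a_{kj'}-s'+1\le B_k(t).
\]
Since $B_k(t)\ge0$, the link of $e$ achieves at least $(z_e-1)/L$ GDoF. There are at most $K$ links, and the claim follows. Under the additional hypothesis all these links are direct. \hfill$\Box$

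\subsubsection{Halving the Unresolved Information}
The next step looks for weights that are light enough to pass through Lemma \ref{lem:round}, yet heavy enough to account for half of what each receiver resolves.

\begin{lemma}\label{lem:half}
Let $\rho$ be a polymatroid that satisfies (\ref{eq:star}) for all $k$. Then there is a polymatroid $\rho'$ that satisfies (\ref{eq:star}) for all $k$, with the same numbers $\delta_k$, such that
\begin{align}
\rho(\mathcal{E})&\le\rho'(\mathcal{E})+4n\,(L\,\DS+K),\label{eq:cost}\\
\rho'(V_k)-\delta_k&\le\tfrac12\big(\rho(V_k)-\delta_k\big)\qquad\text{for all }k.\label{eq:half}
\end{align}
\end{lemma}
{\it Proof.} Consider the compact convex set
\[
\mathcal{P}=\{x\ge0:\ x(S)\le\rho(S)\text{ for all }S\subseteq\mathcal{E}\}\subseteq[0,1]^{\mathcal{E}} .
\]
For $x\in\mathcal{P}$ and a digit $e$ with time index $t$, define
\[
\psi_e(x)=\max_{k:\,e\in V_k}\big(z_k(e)-\ell_k(t)\big),
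\]
where the loads are those of $x$. The map that sends $x$ to the Euclidean projection of $x+\psi(x)$ onto $\mathcal{P}$ is continuous. By Brouwer's theorem it has a fixed point, which we now call $x$. It satisfies $\langle\psi(x),y-x\rangle\le0$ for all $y\in\mathcal{P}$. Varying one coordinate at a time shows the following.
\begin{itemize}
\item[(a)] If $x_e>0$, then $\psi_e(x)\ge0$, because $x_e$ can be decreased within $\mathcal{P}$.
\item[(b)] If $\psi_e(x)>0$, then $x_e$ cannot be increased within $\mathcal{P}$. So $e$ lies in a set $T$ with $x(T)=\rho(T)$.
\end{itemize}

By (a), each digit of positive weight can be assigned to a receiver with $z_e\ge\ell_{k(e)}(t)$. Lemma \ref{lem:round} with $p=1/2$ then bounds the total weight at each time $t$ by $4(L\,\DS+K)$. Hence
\begin{equation}\label{eq:xtotal}
x(\mathcal{E})\le4n\,(L\,\DS+K).
\end{equation}

Define
\[
\rho'(S)=\min_{S\subseteq T\subseteq\mathcal{E}}\big(\rho(T)-x(T)\big).
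\]
This function is nondecreasing and at most $\rho$, and $\rho'(\emptyset)=0$ because $x\in\mathcal{P}$. It is submodular: if $T_1,T_2$ are minimizers for $S_1,S_2$, use $T_1\cup T_2$ and $T_1\cap T_2$ for the union and the intersection. So $\rho'$ is a polymatroid. Since $\rho'(\mathcal{E})=\rho(\mathcal{E})-x(\mathcal{E})$, bound (\ref{eq:cost}) follows from (\ref{eq:xtotal}).

Next, let $S'\subseteq S$, and let $T$ be a minimizer for $S'$. By submodularity and monotonicity of $\rho$,
\[
\rho'(S)\le\rho(T\cup S)-x(T)\le\rho'(S')+\rho(S)-\rho(S').
\]
The increments of $\rho'$ are thus at most those of $\rho$, and $\rho'$ inherits (\ref{eq:star}).

Finally, fix $k$ and raise its floor by its load:
\[
b(t)=\min\big(A,\ B_k(t)+\lfloor\ell_k(t)\rfloor\big).
\]
Every $e\in V_k(b)$ with time index $t$ has $z_k(e)>\ell_k(t)$. By (b), $\rho'(\{e\})=0$. Subadditivity gives $\rho'(V_k(b))=0$, so (\ref{eq:star}) for $\rho'$ yields
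\[
\rho'(V_k)\le\sum_t\ell_k(t)+\delta_k=x(V_k)+\delta_k .
\]
The choice $T=V_k$ in the definition of $\rho'$ yields
\[
\rho'(V_k)\le\rho(V_k)-x(V_k).
\]
Adding these two inequalities gives (\ref{eq:half}). \hfill$\Box$

\subsubsection{The GDoF Bound}\label{sec:final}
Apply Lemma \ref{lem:half} successively $r=\lceil\log K\rceil$ times, and call the final polymatroid $\rho_r$. By (\ref{eq:budget}) and (\ref{eq:half}), $\rho_r(V_k)\le2^{-r}nA+\delta_k$. Therefore
\[
\rho_r(\mathcal{E})\le\sum_k\rho_r(V_k)\le nA+\sum_k\delta_k .
\]
Since $A\le L\alpha_{\max}+1\le L\,\DS+K$, bound (\ref{eq:cost}) now gives
\begin{equation}\label{eq:rhofinal}
\rho(\mathcal{E})\le(4r+1)\,n\,(L\,\DS+K)+\sum_k\delta_k .
\end{equation}
Take expectations and use (\ref{eq:defect}) and (\ref{eq:sumrate}). Letting $n\to\infty$, we obtain
\[
\sum_kR_k\le(4r+1)\,\eta L\,\DS+O(\log(L+2)).
\]
Dividing by $\eta L$ and letting $P\to\infty$ proves (\ref{eq:thm1}).

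The density bound was used only in (\ref{eq:pair}). Under the relaxed bound $f_{\max}P^{\eta\beta_k/2}$, the right side of (\ref{eq:pair}) is multiplied by $2^{n\eta\beta_kL}$. This adds $n\eta\beta_kL$ to the right sides of (\ref{eq:lower}), (\ref{eq:resolve}), (\ref{eq:decode}) and (\ref{eq:defect}). The last two are each used once per receiver, which accounts for the term $2\sum_k\beta_k$ stated in Section \ref{sec:main}.

\subsection{Achievability}
We use a hierarchical network of the kind introduced in \cite{CWJ}, and check that TIN remains weak on it even when it may choose its links. Let $K=2^r$ with $r\ge1$, and place the users at the leaves of a complete binary tree. Put $\sigma(k,k)=0$. For $j\ne k$, let $\sigma(k,j)$ be the number of leaves in the smallest subtree containing both, divided by $K$. Then $\sigma$ is a metric. Set $\alpha_{kj}=1-\sigma(k,j)$.

First we bound TIN. Let $j\to k$ and $j'\to k'$ be links of one configuration, with positive GDoF values $d$ and $d'$. The exponents cancel in the sum, so
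\[
d+d'\le\sigma(k,j')+\sigma(k',j)-\sigma(k,j)-\sigma(k',j')\le2\sigma(k,k').
\]
Call a receiver active if its GDoF value is positive. A single active receiver gets at most $1$. If there are several, let $T_k$ be the largest subtree in which $k$ is the only active receiver, and let $|T_k|$ be its number of leaves. The parent of $T_k$ contains another active receiver, so $k$ gets at most $4|T_k|/K$. The subtrees $T_k$ are disjoint. Hence $\DS\le4$.

Now consider the BC. For $0\le m\le r-1$, let $\lambda_m=2^{m+1}/K$, and let $\lambda_{-1}=0$. Each subtree with $2^m$ leaves carries an independent sub-message of $\lambda_m-\lambda_{m-1}$ GDoF, intended for one of its users. All antennas of the subtree send the same Gaussian codeword for it, each with power $P^{\lambda_m-1}/r$.

A receiver outside the subtree is at distance at least $\lambda_m$ from these antennas, so it hears this codeword at or below the noise level. At a receiver inside the subtree the direct link dominates, and the codeword arrives with power $\sim P^{\lambda_m}$. Each receiver thus hears $r$ layers, with exponents $\lambda_{r-1}>\dots>\lambda_0$, and it decodes them successively. The layers with $m=0$ carry $2$ GDoF in total, and those of each $m\ge1$ carry $1$. So $\DBC\ge r+1$.

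For general $K$, take $r=\lfloor\log K\rfloor$ and give strength zero to all links of the remaining nodes. Then $\DBC/\DS\ge(r+1)/4\ge\frac14\log K$.

\section{Proof of Theorem \ref{thm2}}
\subsection{Outer Bound}
A code for the IC is also a code for the BC, so we keep $\Theta$, $V_k$, $\rho$ and $\delta_k$ as above. Let $O_k$ be the set of digits in $V_k$ that belong to antenna $k$, and let $O=\bigcup_kO_k$. Write $W_{-k}$ for the messages other than $W_k$.

In the IC, $(\xi_{O_k},W_{-k},\Theta,U)$ determines $\xi_{V_k}$, and $(W_k,\Theta,U)$ determines $\xi_{O_k}$. Therefore
\begin{align*}
H(W_k|\xi_{O_k},\Theta,U)&=H(W_k|\xi_{O_k},W_{-k},\Theta,U)+I(W_k;W_{-k}|\xi_{O_k},\Theta,U)\\
&\le H(W_k|\xi_{V_k},\Theta,U)+I(W_k,\Theta;W_{-k}|U)\lesssim0 .
\end{align*}
The last step uses (\ref{eq:decode}) and $I(W_k,\Theta;W_{-k}|U)\le H(\Theta)$. As in (\ref{eq:sumrate}), it follows that
\begin{equation}\label{eq:icrate}
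n\sum_kR_k\lesssim\eta\,\E\,\rho(O).
\end{equation}

Fix a value of $(\Theta,U)$. Order the digits of $O$ arbitrarily, and let $y_e$ be the increment of $\rho$ when $e$ is added to its predecessors. Put $y_e=0$ outside $O$. Then $y(O)=\rho(O)$, and submodularity gives $0\le y_e\le1$ and $y(S)\le\rho(S)$ for all $S$.

Let $O_k(t)$ be the set of digits in $O_k$ with time index $t$, and let $m_k(t)=y(O_k(t))$. If $m_k(t)>0$, assign each $e\in O_k(t)$ to Receiver $k$ and give it the weight
\[
x_e=y_e\min\big(1,\ z_k(e)/m_k(t)\big).
\]
All other digits get weight zero. By construction,
\[
\sum_{e\in O_k(t)}\frac{x_e}{z_k(e)}\le1 .
\]
The digits in $O_k(t)$ have distinct positive integer heights, so those of height at most $v$ have total $y$-weight at most $v$. Writing $m=m_k(t)>0$, we get
\[
x(O_k(t))=\frac1m\int_0^m y\big(\{e\in O_k(t):z_k(e)>v\}\big)\,dv\ge\frac1m\int_0^m(m-v)\,dv=\frac m2 .
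\]
Lemma \ref{lem:round} therefore gives, for every $t$ and every $p\in(0,1]$,
\[
\frac p2\sum_km_k(t)-p^2\sum_k\ell_k(t)\le L\,\DT+K .
\]
Sum this over $t$. By (\ref{eq:budget}) we have $\sum_t\ell_k(t)=x(V_k)\le\rho(V_k)\le nA+\delta_k$. Hence
\[
\rho(O)\le\frac{2n}{p}\,(L\,\DT+K)+2pKnA+2\sum_k\delta_k .
\]
Together with (\ref{eq:defect}) and (\ref{eq:icrate}), this shows that
\[
\DIC\le\frac2p\,\DT+2pK\alpha_{\max}.
\]
Since $\DT\le K\alpha_{\max}$, we may take $p=\sqrt{\DT/(K\alpha_{\max})}$, or let $p\to0$ if $\DT=0$. This proves (\ref{eq:thm2}).

In the weak interference regime the strongest link is a direct link, so $\alpha_{\max}\le\DT\le\DIC$. This gives the upper bound in (\ref{eq:g1}). The single user bounds give $\DBC\le K\alpha_{\max}$, and hence the upper bounds in (\ref{eq:g2}) and (\ref{eq:g3}).

\subsection{Achievability}
Both constructions have $\alpha_{kj}\in\{0,1\}$ and $\alpha_{kk}=1$, so they lie in the weak interference regime. We say that Receiver $k$ \emph{hears} antenna $j$ if $\alpha_{kj}=1$. Any leftover users get strength zero on all their links, and are ignored.

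In both networks, of any two users at least one hears the other's antenna. This forces $\DT=1$. Indeed, let users $j\ne k$ have positive GDoF values under TIN. If Receiver $k$ hears antenna $j$, then $\gamma_k+d_k\le\gamma_j$. So the intervals $[\gamma_k,\gamma_k+d_k)$ are pairwise disjoint subsets of $[0,1]$.

\begin{enumerate}
\item {\bf Gain without cooperation.} Let $m=\lfloor\sqrt K\rfloor$, and label $m^2$ users by the pairs $(a,c)\in[m]^2$. Receiver $(a,c)$ hears the following antennas and no others:
\begin{itemize}
\item those in its own row with $c'\le c$, i.e., the antennas $(a,c')$ with $c'\le c$;
\item those in the other rows with $c'\ge c$, i.e., the antennas $(a',c')$ with $a'\ne a$ and $c'\ge c$.
\end{itemize}
Of any two users, at least one hears the other, so $\DT=1$.

We use a repetition pattern in the spirit of \cite{NA}, over $m$ row slots and $m$ column slots. Antenna $(a,c)$ sends the same codeword symbol in row slot $a$ and in column slot $c$, and is silent otherwise.

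In a column slot $c'<c$, the only active antenna heard by Receiver $(a,c)$ is $(a,c')$. So the receiver learns the symbols of all antennas $(a,c')$ with $c'<c$, up to noise. These are exactly its interferers in row slot $a$. It subtracts them there, and the remaining noise has bounded power because $g_{\min}\le|G_{kj}(t)|\le g_{\max}$. Each user thus gets one DoF in $2m$ slots, and $\DIC\ge m/2$. This proves the lower bound in (\ref{eq:g1}).

\item {\bf Gain with cooperation.} Let $m=\lfloor K/2\rfloor$. Receivers $1,\dots,m$ hear all of the antennas $1,\dots,2m$. For $i\in[m]$, Receiver $m+i$ hears antenna $i$ and antennas $m+1,\dots,2m$. Again $\DT=1$.

In the BC, silence antennas $m+1,\dots,2m$, and serve Receiver $m+i$ from antenna $i$. No interference arrives above the noise level, so $\DBC\ge m$.

In the IC, give each of the groups $\{1,\dots,m\}$ and $\{m+1,\dots,2m\}$ the messages of the other group. Each group can then remove the other's signals, which leaves an $m$ user network with all strengths equal to one. Under finite precision CSIT such a network has one DoF in total, even with cooperation \cite{DJ16,DYJ}. Hence $\DIC\le2$. This proves the lower bounds in (\ref{eq:g2}) and (\ref{eq:g3}).
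\end{enumerate}

\section{Conclusion}
Under finite precision CSIT, the sum GDoF value of any MISO broadcast channel is within a factor $O(\log K)$ of what link selection and power control achieve by themselves. When the links are prescribed and interference is weak, the extremal gain over TIN is $\Theta(\sqrt K)$ for coding and $\Theta(K)$ for cooperation. The outer bounds rest on one consequence of counting aligned images: every code gives each receiver a noise floor above which it resolves all that is sent. The leading constants remain open, as does the extremal gain of the BC over the IC inside the SLS regime. The proof also needs fresh channel uncertainty in every channel use, and it does not cover channels that stay constant over several channel uses.

\end{document}
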